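\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\let\phi\varphi
\newcommand{\pset}{\mathscr{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Da}{{\Downarrow}}
\newcommand{\wras}{\wr_{\mathrm{as}}}

\begin{document}

\title[Cascade decompositions with one register per process]{Cascade decompositions for
concurrent behaviours with one register per process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adsul, Gastin, Sarkar and Weil proved a Krohn-Rhodes theorem for Mazurkiewicz traces over
acyclic architectures: every morphism to a finite transformation monoid $(X,M)$ is
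simulated by an asynchronous wreath product of localized resets and localized simple
groups dividing $M$. We give a short proof. Each process holds one element of $M$, updated
by a rule which goes back to M\'etivier. This automaton is already a local cascade, and
its correctness in all states is a single identity in $M$. The proof needs no induction on
the architecture and no change of alphabet, and it covers all tree-like architectures. By
a separate argument, we show that the decomposition exists over every architecture if the
factors may read their causal past. This gives direct proofs of the same authors' two
cascade characterizations of first-order trace languages, without the expressive
completeness theorem of Diekert and Gastin.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Krohn-Rhodes theorem \cite{KR} builds every finite automaton from two-state resets and
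simple groups, connected in a cascade. Much of its usefulness comes from the fact that the
groups all divide the transition monoid of the given automaton. For instance, resets alone
suffice for first-order definable languages. This paper is concerned with the concurrent
versions of these two facts, and its aim is to simplify their proofs.

Our model of concurrency is that of Mazurkiewicz traces \cite{DR}. Each action is executed
jointly by a set of processes, and actions with no process in common commute. The matching
machines are Zielonka's asynchronous automata \cite{Zie}, in which an action reads and
modifies only the states of its participants.

Adsul, Gastin, Sarkar and Weil \cite{AGSW} defined an asynchronous wreath product, and
they say that a distributed alphabet has the \emph{asynchronous Krohn-Rhodes property} if
the decomposition can always be carried out with this product, each factor sitting on a
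single process. Their main theorem \cite[Theorem~4.2]{AGSW} is that acyclic architectures
have this property. They prove it by induction, removing one leaf process at a time. The
induction passes through morphisms which are not asynchronous and through enlarged
alphabets. It therefore needs a criterion for a wreath product of trace morphisms to be a
morphism, a lemma to split off the leaf, and a lemma to join the two resulting simulations
\cite[Lemmas~4.4, 4.5 and~4.7]{AGSW}.

We know of no other proof. Later work based on propositional dynamic logic
\cite{AGSW22,AGKW} shows that, over any architecture, every regular trace language is
accepted by a local cascade of reset and permutation automata. That statement places no
restriction on the groups, so it does not imply the theorem. There are also simple
constructions of asynchronous automata over trees \cite{KM} and tree-like architectures
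\cite{HLP,LMP}. They send information both ways along each edge and are not cascades of
their processes.

Our first contribution is a direct proof of the main theorem of \cite{AGSW}, valid for all
tree-like architectures (Theorem~\ref{thm:tree}). It replaces the induction and the three
lemmas by one explicit automaton and one identity. As in \cite{AGSW}, the classical
Krohn-Rhodes theorem, which is the case of a single process, is taken as known. No other
result is used.

The same paper characterizes the first-order definable trace languages over arbitrary
architectures in two ways: by \emph{global cascade sequences} of resets, and by local
cascades of resets placed after the gossip automaton of Mukund and Sohoni \cite{MS}; see
\cite[Theorems~6.12 and~5.14]{AGSW}. Both proofs rest on Diekert and Gastin's expressive
completeness theorem for local temporal logic \cite{DG} and on a normal form of Adsul and
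Sohoni \cite{AS}. Our second contribution is a decomposition theorem for arbitrary
architectures and arbitrary finite monoids (Theorem~\ref{thm:causal}), from which both
characterizations follow without either of these results.

\subsection*{Overview}
Over a tree, each process stores the product of the actions which it has not yet reported
to its parent. When an action occurs, its topmost participant absorbs the contents of the
others, who are reset to $1$. This rule is essentially M\'etivier's \cite{Met}, in the
form given by Diekert and Muscholl \cite{DM}, with processes in place of letters. The
memory attached to a leaf in \cite[Lemma~4.5]{AGSW} is of the same kind. What we add is
that the whole automaton, as it stands, is a local cascade with no new groups, since
information only moves towards the root. Restricting each process to the submonoid
generated in its subtree makes the simulation correct in all states, reachable or not, as
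the theorem requires.

Over an arbitrary architecture, we single out one process and tabulate the part of the
trace which it has not seen. Such residues are familiar from proofs of Zielonka's theorem
\cite{Zie,Muk}, and cutting a trace along a chain of events is a standard step in proofs
of expressive completeness \cite{DG,AGSW22}. The point here is that any two actions of the
chosen process commute on the table. The table is thus an automaton over an architecture
with one process fewer, and induction applies.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the definitions. The proof of the main theorem occupies
Sections~\ref{sec:cascades} and~\ref{sec:tree} and uses nothing that comes later.
Section~\ref{sec:causal} deals with arbitrary architectures and Section~\ref{sec:fo} with
first-order languages. Section~\ref{sec:conclusion} says what remains open.

\section{Preliminaries}\label{sec:prelim}

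\subsection{Traces and architectures}
Let $\pset=\{1,\dots,n\}$ be a set of processes. A \emph{distributed alphabet}, or
\emph{architecture}, is a finite set $\Sigma$ together with a non-empty set
$\loc(a)\subseteq\pset$ of \emph{participants} for each $a\in\Sigma$. Two letters are
\emph{independent} if they have no common participant. The \emph{trace monoid}
$\Tr(\Sigma)$ is the quotient of $\Sigma^*$ by the relations $ab=ba$ for independent $a$
and $b$.

The \emph{communication graph} joins two distinct processes when they share a letter, and
the architecture is \emph{acyclic} if this graph is a forest. We call the architecture
\emph{tree-like} if there is a tree with vertex set $\pset$ in which every $\loc(a)$ is
connected. (Unlike \cite{LMP}, we do not ask that every edge be used by a letter.) An
acyclic architecture is tree-like: extend its communication graph to a spanning tree.

\subsection{Transformation monoids}
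A \emph{transformation monoid}, or \emph{tm}, is a pair $(X,M)$ where $X$ is a finite
non-empty set and $M$ is a monoid of maps from $X$ to itself, acting on the right. The tm
$U_2$ consists of the identity and the two constant maps, or \emph{resets}, of a
two-element set. A finite monoid $M$ acts on itself by right multiplication, which gives
the tm $(M,M)$. A monoid \emph{divides} $M$ if it is a quotient of a submonoid of $M$.
Simple groups are non-trivial by convention.

The \emph{wreath product} $(Y_1,N_1)\wr\dots\wr(Y_\ell,N_\ell)$ is the tm on
$Y=Y_1\times\dots\times Y_\ell$ formed by all the maps
\[
 y\longmapsto\bigl(y_1\,g_1(y),\dots,y_\ell\,g_\ell(y)\bigr),
\]
where each $g_r\colon Y\to N_r$ depends only on $y_1,\dots,y_{r-1}$. We use the
Krohn-Rhodes theorem in the following form; see \cite[Theorem~4.1]{DKS}.

\begin{thm}[Krohn-Rhodes]\label{thm:kr}
For every tm $(Y,N)$, there are a wreath product $(Z,W)$ of copies of $U_2$ and of tm's
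$(G,G)$ with $G$ a simple group dividing $N$, a surjection $h\colon Z\to Y$, and a map
$g\mapsto\hat g$ from $N$ to $W$, such that $h(z\hat g)=h(z)g$ for all $z\in Z$ and
$g\in N$.
\end{thm}

We may and do take $\widehat{\id}=\id$.

Suppose that the letters of $\Sigma$ act on two sets $Y$ and $X$. The first action
\emph{simulates} the second if there is a surjection $f\colon Y\to X$ with
$f(y\cdot a)=f(y)\cdot a$ for all $y\in Y$ and $a\in\Sigma$. This relation is transitive.
A morphism $\phi\colon\Tr(\Sigma)\to(X,M)$ is a monoid morphism to $M$, and we identify it
with the action $x\cdot a=x\phi(a)$.

\subsection{Asynchronous wreath products}
Let $T_r=(Y_r,N_r)$ be a tm and $p_r$ a process, for $1\le r\le\ell$. The
\emph{asynchronous wreath product} $T_1[p_1]\wras\dots\wras T_\ell[p_\ell]$ of \cite{AGSW}
is the wreath product $T_1\wr\dots\wr T_\ell$ in which the coordinates $y_r$ with $p_r=p$
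are declared to form the \emph{local state} of process $p$. A morphism from $\Tr(\Sigma)$
to this product is \emph{asynchronous} if each letter changes only the local states of its
participants, and their new values depend only on their old values.

\begin{defi}[\cite{AGSW}]\label{def:akr}
A distributed alphabet $\Sigma$ has the \emph{asynchronous Krohn-Rhodes property} if every
morphism $\phi\colon\Tr(\Sigma)\to(X,M)$ is simulated by an asynchronous morphism to an
asynchronous wreath product whose factors are of the form $U_2[p]$ or $(G,G)[p]$, with $G$
a simple group dividing $M$.
\end{defi}

\section{Cascades and their decomposition}\label{sec:cascades}

It is convenient to describe wreath products coordinate by coordinate.

\begin{defi}
A \emph{cascade} is a list of \emph{registers} $r=1,\dots,\ell$, each with a \emph{type}
$(Y_r,N_r)$, which is a tm, and an \emph{owner} $p_r\in\pset$. A letter $a$ acts on
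$y\in Y_1\times\dots\times Y_\ell$ by
\[
 (y\cdot a)_r=y_r\,g_r(a,y),
\]
where $g_r(a,y)\in N_r$ depends only on $a,y_1,\dots,y_{r-1}$, and is the identity if
$p_r\notin\loc(a)$. The cascade is \emph{local} if, for each $a$ and $r$, the function
$g_r(a,\cdot)$ depends only on registers owned by participants of $a$.
\end{defi}

In a local cascade, independent letters read and write disjoint sets of registers, so they
commute. A local cascade therefore defines an asynchronous morphism to
$(Y_1,N_1)[p_1]\wras\dots\wras(Y_\ell,N_\ell)[p_\ell]$.

Given a finite monoid $M$, we say that a tm $(Y,N)$ is \emph{$M$-admissible} if every
simple group dividing $N$ divides $M$. The next lemma is the usual substitution of a
decomposition for each factor of a wreath product.

\begin{lem}\label{lem:refine}
A cascade with $M$-admissible types is simulated by a cascade whose types are $U_2$ or
$(G,G)$, with $G$ a simple group dividing $M$. If the former is local, so is the latter.
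\end{lem}

\begin{proof}
Theorem~\ref{thm:kr}, applied to the type of register $r$, gives $(Z_r,W_r)$ and
$h_r\colon Z_r\to Y_r$. Let $h(z)=(h_1(z_1),\dots,h_\ell(z_\ell))$. Replace register $r$
by the block of factors of $(Z_r,W_r)$, all owned by $p_r$, and let $a$ act on this block
by $\hat g$, where $g=g_r(a,h(z))$. Then $h$ is onto and $h(z\cdot a)=h(z)\cdot a$. If
$p_r\notin\loc(a)$, then $\hat g=\id$. Otherwise, the map applied to a factor is
determined by $g$ and by the earlier factors of its block, which are owned by the
participant $p_r$. So we have a cascade, and locality is preserved.
\end{proof}

If $N$ is a submonoid of $M$, let $\overline N$ be the monoid of maps on $N$ consisting of
the right multiplications, which we identify with $N$, and of the constant maps. The
following standard fact is also used in \cite{AGSW}.

\begin{lem}\label{lem:constants}
The tm $(N,\overline N)$ is $M$-admissible.
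\end{lem}

\begin{proof}
A morphism from a submonoid $K$ of $\overline N$ onto a group sends constant maps to $1$,
since they are idempotent. Its restriction to $K\cap N$ is therefore still onto.
\end{proof}

\section{The case of tree-like architectures}\label{sec:tree}

We can now prove the main theorem.

\begin{thm}\label{thm:tree}
Every tree-like architecture, and in particular every acyclic architecture, has the
asynchronous Krohn-Rhodes property.
\end{thm}

\begin{proof}
Let $\phi\colon\Tr(\Sigma)\to(X,M)$ be a morphism. By Lemma~\ref{lem:refine}, it suffices
to simulate $\phi$ by a local cascade with $M$-admissible types.

Root the tree and number the processes so that parents are smaller than their children.
Let $D_i$ be the subtree rooted at $i$, and let $M_i$ be the submonoid of $M$ generated by
the $\phi(b)$ with $\loc(b)\subseteq D_i$. Process $i$ owns a register $m_i$ of type
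$(M_i,\overline{M_i})$. The root also owns a register $x$ of type $(X,\{\id\})$, which
never changes. These types are $M$-admissible, by Lemma~\ref{lem:constants}. A letter $a$
with $\loc(a)=\{i_1<\dots<i_k\}$ acts by
\begin{equation}\label{eq:rule}
 m'_{i_1}=m_{i_1}\cdot m_{i_2}\cdots m_{i_k}\,\phi(a),
 \qquad m'_{i_2}=\dots=m'_{i_k}=1,
\end{equation}
and $m'_j=m_j$ for $j\notin\loc(a)$. Since $\loc(a)$ is connected, it is contained in
$D_{i_1}$, so $m_{i_2}\cdots m_{i_k}\phi(a)\in M_{i_1}$. With the registers listed in the
order $m_n,\dots,m_1,x$, this is a local cascade. We claim that
\begin{equation}\label{eq:identity}
 m'_1\cdots m'_n=m_1\cdots m_n\,\phi(a).
\end{equation}

Let $j>i_1$ with $j\notin\loc(a)$. The connected set $\loc(a)$ contains the vertex
$i_1\notin D_j$ and avoids $j$, so it is disjoint from $D_j$. Hence $m_j$ commutes with
$\phi(a)$. If moreover $i\in\loc(a)$ and $i>j$, then $i\notin D_j$ and $j\notin D_i$, so
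the subtrees $D_i$ and $D_j$ are disjoint and $m_j$ commutes with $m_i$. In the right-hand
side of~\eqref{eq:identity}, we may therefore move $m_{i_2},\dots,m_{i_k},\phi(a)$ to the
left, one after the other, until they stand in this order just after $m_{i_1}$. The result
is the left-hand side.

The map $f(m_n,\dots,m_1,x)=x\,m_1\cdots m_n$ is onto $X$, as $f(1,\dots,1,x)=x$.
By~\eqref{eq:identity}, it satisfies $f(y\cdot a)=f(y)\phi(a)$ for every state $y$ and
every letter $a$.
\end{proof}

\begin{exa}
Let the root $1$ have children $2$ and $3$, and let $\loc(a)=\{1,3\}$.
Then~\eqref{eq:identity} reads $(m_1m_3\phi(a))\cdot m_2\cdot1=m_1m_2m_3\,\phi(a)$. It
holds because $m_2$ is a product of images of letters local to process $2$.
\end{exa}

\section{Causal cascades over arbitrary architectures}\label{sec:causal}

We now drop all assumptions on the architecture and weaken locality.

\begin{defi}
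A cascade is \emph{causal} if $g_r(a,y\cdot b)=g_r(a,y)$ for all $r$ and $y$, whenever $a$
and $b$ are independent.
\end{defi}

In that case $((y\cdot a)\cdot b)_r=y_r\,g_r(a,y)\,g_r(b,y)$, and at least one of the two
maps is the identity. So independent letters commute, and $y\cdot t$ is defined for every
trace $t$.

\begin{thm}\label{thm:causal}
Over any distributed alphabet, every morphism $\phi\colon\Tr(\Sigma)\to(X,M)$ is simulated
by a causal cascade whose types are $U_2$ or $(G,G)$, with $G$ a simple group
dividing~$M$.
\end{thm}

The proof requires some notation and one lemma. We view a trace as a labelled poset of
\emph{events}, in the usual way \cite{DR}: these are the positions of a word representing
it, and the order is generated by the pairs of positions $e<e'$ whose letters share a
participant. A \emph{$p$-event} is an event in which $p$ participates. For
$P\subseteq\pset$, the \emph{view} $\partial_Pt$ is the prefix of $t$ formed by the events
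less than or equal to a $p$-event for some $p\in P$. The \emph{residue} $\rho_Pt$ is
formed by the other events, so that $t=\partial_Pt\cdot\rho_Pt$. We omit the braces when
$P$ is a singleton. If $A=\loc(a)$, the strict past of the final event $a$ of $ta$ is
$\partial_At$. Hence
\begin{equation}\label{eq:views}
 \bigl(\partial_P(ta),\ \rho_P(ta)\bigr)=
 \begin{cases}
  \bigl((\partial_{P\cup A}t)\,a,\ \rho_{P\cup A}t\bigr)&\text{if }A\cap P\neq\emptyset,\\
  \bigl(\partial_Pt,\ (\rho_Pt)\,a\bigr)&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lem}\label{lem:triangular}
Let $I$ be a finite poset and let $(V,N)$ be a tm with $V\subseteq M^I$. Suppose that $N$
is generated by maps $\tau\mapsto\tau'$ of the form $\tau'(i)=\tau(\sigma(i))\,\mu(i)$,
where $\mu\in M^I$ and $\sigma\colon I\to I$ satisfies $\sigma(i)\ge i$ for all $i$. Then
$(V,N)$ is $M$-admissible.
\end{lem}

\begin{proof}
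The monoid $N$ divides the finite monoid of all such pairs $(\sigma,\mu)$, with product
\[
 (\sigma,\mu)(\sigma',\mu')=\bigl(\sigma\circ\sigma',\ i\mapsto\mu(\sigma'(i))\,\mu'(i)\bigr).
\]
A simple group $G$ dividing $N$ is therefore a quotient of a group $H$ contained in this
monoid. Let $(\varepsilon,\eta)$ be the identity of $H$. Since
$\sigma^{|I|+1}=\sigma^{|I|}$ for each $\sigma$, all elements of $H$ have first component
$\varepsilon$. For $(\varepsilon,\mu)\in H$ we have $\mu(i)=\mu(\varepsilon(i))\,\eta(i)$,
so $\mu$ is determined by its values at the fixed points of the idempotent $\varepsilon$.
Evaluation at a fixed point is multiplicative. Thus $H$ embeds in a direct product of
groups contained in $M$, and $G$ divides one of them by the Jordan-H\"older theorem.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:causal})]
The construction in Lemma~\ref{lem:refine} preserves causality: if $p_r\in\loc(a)$, a
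letter independent of $a$ changes neither $g_r(a,h(z))$ nor the block which replaces
register $r$. So it suffices to simulate $\phi$ by a causal cascade with $M$-admissible
types. We use induction on the number $n$ of processes. If $n=1$, one register of type
$(X,M)$ will do.

Let $n>1$. Let $I$ be the set of pairs $(P,Q)$ of subsets of $\pset$ with $n\in P$,
ordered by componentwise inclusion. The \emph{table} of a trace $t$ is the element
$\tau_t$ of $M^I$ given by
\[
 \tau_t(P,Q)=\phi(\partial_Q\rho_Pt).
\]
For a letter $a$ with $\loc(a)=A$, two applications of~\eqref{eq:views} give
\begin{equation}\label{eq:table}
 \tau_{ta}(P,Q)=
 \begin{cases}
  \tau_t(P\cup A,Q)&\text{if }A\cap P\ne\emptyset,\\
  \tau_t(P,Q\cup A)\,\phi(a)&\text{if }A\cap P=\emptyset\text{ and }A\cap Q\ne\emptyset,\\
  \tau_t(P,Q)&\text{otherwise.}
 \end{cases}
\end{equation}
So $\tau_t\cdot a=\tau_{ta}$ defines an action of $\Tr(\Sigma)$ on the finite set $V$ of
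tables of traces. The resulting tm $(V,N)$ is $M$-admissible by
Lemma~\ref{lem:triangular}.

A letter in which $n$ participates always falls under the first case of~\eqref{eq:table}.
Hence any two such letters commute on $V$, and those with $\loc(a)=\{n\}$ act as the
identity. Let $\Sigma'$ be the distributed alphabet obtained by deleting the latter
letters and removing $n$ from all locations. Two letters which are independent in
$\Sigma'$ are either independent in $\Sigma$ or both involve $n$, and in both cases they
commute on $V$. We thus have a morphism $\Tr(\Sigma')\to(V,N)$.

By induction, it is simulated by a causal cascade over $\Sigma'$, through a surjection
$f'$ onto $V$. The types of this cascade are $N$-admissible, hence $M$-admissible. Let the
deleted letters act as the identity. Letters of $\Sigma'$ which are independent in
$\Sigma$ are also independent in $\Sigma'$, so we get a causal cascade over $\Sigma$, and
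$f'(y\cdot a)=f'(y)\cdot a$ for all $a\in\Sigma$.

Append a register $x$ of type $(X,M)$, owned by $n$. When the other registers are in state
$y$ and $f'(y)=\tau$, a letter $a$ with $\loc(a)=A$ acts on $x$ by
\[
 g(a,\tau)=\begin{cases}
  \tau(\{n\},A)\,\phi(a)&\text{if }n\in A,\\
  1&\text{otherwise.}
 \end{cases}
\]
The cascade remains causal: if $n\in A$, a letter independent of $a$ leaves
$\tau(\{n\},A)$ unchanged, by the third case of~\eqref{eq:table}.

Finally, let $f(y,x)=x\,\tau(\{n\},\pset)$, where $\tau=f'(y)$. Choose $t$ with
$\tau=\tau_t$ and put $v=\rho_nt$, so that $f(y,x)=x\phi(v)$. The case of the empty trace
shows that $f$ is onto. If $n\notin A$, then $va=\rho_n(ta)$. If $n\in A$, then
$va=(\partial_Av)\,a\,(\rho_Av)$ by~\eqref{eq:views}, and $\rho_Av=\rho_At=\rho_n(ta)$,
because $v$ is upward closed in $t$ and $\partial_nt\subseteq\partial_At$. In both cases
\[
 \phi(v)\,\phi(a)=g(a,\tau)\,\phi(\rho_n(ta)),
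\]
and therefore $f(y,x)\phi(a)=f((y,x)\cdot a)$.
\end{proof}

\section{First-order trace languages \& cascades of resets}\label{sec:fo}

First-order formulas speak about the events of a trace, their order and their labels. We
use the fact that a first-order definable trace language is recognized by a morphism to a
finite \emph{aperiodic} monoid, that is, one which no non-trivial group divides \cite{EM}.

A \emph{cascade of resets} is a cascade all of whose types are $U_2$. It becomes an
acceptor once we choose an initial state $y$ and a set of final states. A local cascade
accepts $t$ if $y\cdot t$ is final. The following two acceptance mechanisms come from
\cite{AGSW}. We write $\Da e$ for the strict past of an event $e$.

An arbitrary cascade can be run as a \emph{global cascade sequence}. The state $y(t)$
reached on $t$ is defined recursively: $y_r(t)$ is obtained from $y_r$ by applying
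$g_r(a,y(\Da e))$ for each $p_r$-event $e$ of $t$ in turn, where $a$ is the label of $e$.
The trace is accepted if $y(t)$ is final. Note that $y_r(t)=y_r(\partial_{p_r}t)$.

Next, let $e_i$ be the last $i$-event of $\Da e$, if there is one, and let $\gamma(e)$ be
the set of pairs $(i,j)$ such that $e_i$ and $e_j$ exist and $e_i\le e_j$. Adding
$\gamma(e)$ to the label of each event of $t$ gives a trace $\theta(t)$ over
$\Sigma\times2^{\pset\times\pset}$, where $\loc(a,\gamma)=\loc(a)$. The gossip automaton
computes $\theta$, and its \emph{restricted local cascade product} with a local cascade
accepts $t$ when that local cascade accepts $\theta(t)$.

\begin{thm}\label{thm:fo}
For a language $L\subseteq\Tr(\Sigma)$ over any distributed alphabet, the following
conditions are equivalent.
\begin{enumerate}
 \item $L$ is first-order definable.
 \item Some global cascade sequence of resets accepts $L$.
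 \item Some local cascade of resets accepts $\theta(t)$ exactly when $t\in L$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2). Let $\phi\colon\Tr(\Sigma)\to(M,M)$ recognize $L$, with $M$ aperiodic. By
Theorem~\ref{thm:causal}, a causal cascade of resets simulates $\phi$ through some map
$f$. Choose $y\in f^{-1}(1)$ and take $f^{-1}(\phi(L))$ as the set of final states. It
remains to check that $y(t)=y\cdot t$, which we do by induction on the length of $t$. If
$A=\loc(a)$, the letters of $\rho_At$ are independent of $a$, so
\[
 g_r(a,y(\partial_At))=g_r(a,y\cdot\partial_At)=g_r(a,y\cdot t).
\]
Hence $y(ta)=y\cdot ta$.

\smallskip
(2) implies (3). We let the processes relay the values of the registers, counting the
relays in order to keep the dependencies acyclic. The same count is used for formulas in
\cite[Lemmas~5.2 and~5.3]{AGSW}.

Call a participant $j$ of an event $e$ \emph{$r$-informed} if $\partial_j\Da e$ contains
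all the $p_r$-events of $\Da e$. This means that $(p_r,j)\in\gamma(e)$ or
$(p_r,p_r)\notin\gamma(e)$, so it can be read from the label. Since $\Da e$ is the union
of the views of the participants, one of them is $r$-informed; let $k_r$ be the least one.
Labels which occur in no $\theta(t)$ will act as the identity.

Just after register $r$, insert registers $c_{r,j,d}$ of type $U_2$, for $j\in\pset$ and
$1\le d\le n$, listed by increasing $d$. Register $c_{r,j,d}$ is owned by $j$ and starts
at $y_r$. An event with letter $a$ acts as follows.
\begin{itemize}
 \item Register $r$ is updated by $g_r(a,\cdot)$, with $c_{s,k_s,n}$ in place of the
 argument $y_s$ for each $s<r$.
 \item If $p_r\in\loc(a)$, all the $c_{r,j,d}$ with $j\in\loc(a)$ are reset to the new
 value of register $r$.
 \item If $p_r\notin\loc(a)$, then $c_{r,j,d}$ is reset to the old value of
 $c_{r,k_r,d-1}$, for each $d\ge2$ and each participant $j$ which is not $r$-informed.
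\end{itemize}
Every update is determined by the label and by earlier registers of the participants, so
this is a local cascade of resets.

Let $\nu_{r,j}(t)$ be the number of processes whose view of $t$ contains the last
$p_r$-event of $\partial_jt$, or $0$ if there is no such event. We claim that, after
reading $\theta(t)$, register $r$ holds $y_r(t)$ and
\[
 c_{r,j,d}=y_r(\partial_jt)\quad\text{whenever }d\ge\nu_{r,j}(t).
\]
This is true for the empty trace. Assume it for $t$, and let $e$ be the final event of
$ta$. As $\nu_{s,k_s}(t)\le n$, we have $c_{s,k_s,n}=y_s(\partial_{k_s}t)=y_s(\Da e)$. So
the first two rules produce the correct values. If the third rule applies to $j$, the last
$p_r$-event of $\partial_j(ta)$ is that of $\partial_{k_r}t$, and $j$ did not see it
before. Then $\nu_{r,j}(ta)\ge\nu_{r,k_r}(t)+1\ge2$, and the copied value is correct for
$d\ge\nu_{r,j}(ta)$. In all other cases, the last $p_r$-event seen by $j$ is unchanged and
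$\nu_{r,j}$ does not decrease. This proves the claim, and we accept according to the
original registers.

\smallskip
(3) implies (1). The value of register $r$ just before a $p_r$-event, or at the end of the
trace, is given by the last preceding event which resets it, and is the initial value if
there is none. Whether an event $e$ resets it to a given value depends only on its letter,
on $\gamma(e)$, which is first-order definable, and on the values just before $e$ of
earlier registers owned by participants of $e$. By induction on $r$, all these values are
first-order definable, and so is $L$.
\end{proof}

\section{A closing question}\label{sec:conclusion}

We have not settled the question, raised in \cite{AGSW}, of whether all distributed
alphabets have the asynchronous Krohn-Rhodes property. Over an arbitrary architecture, one
can accept every regular language with a local cascade if the groups are unrestricted
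\cite{AGKW}, and one can keep to the groups dividing $M$ if the cascade is only required
to be causal (Theorem~\ref{thm:causal}). Theorem~\ref{thm:tree} meets both requirements
over tree-like architectures. We do not know whether they can always be met together.

\end{document}
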